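\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MG}{\mathcal{M}_{\mathrm{G}}}
\newcommand{\Mop}{\mathcal{M}_{\mathrm{op}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Minimax rates and sharp thresholds for covariance changepoint testing in every dimension}
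\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing for a changepoint in $n$ independent observations of dimension $p$, when the variance along some $s$-sparse direction changes by a factor $e^L$ and the shorter segment has length $\Delta$. \citet{moen} found the minimax rate for sub-Gaussian data with $p=1$, and for $p>1$ left open the region where $\Delta$ is below $s\log(ep/s)\vee\log\log(8n)$. We first show that, for all values of the parameters and up to constants, detection is possible exactly when
$\Delta\gtrsim s+\{s\log(ep/s)\vee\log\log(8\Delta)\}/(L\wedge L^2)$.
Bounded marginal densities and four moments suffice. The known lower bound is therefore not tight in the open region, where the critical variance ratio is exponentially large or infinite. Second, for Gaussian data we identify the exact leading constant of the threshold whenever $s$ is negligible compared with $\log\binom ps+\log\log(8\Delta)$. Third, in the operator norm parametrization of \citet{moen}, we show that the minimax rate is $p^2\vee\log\log(8n)$ for $s=1$ and that no finite rate exists for $s\ge2$.
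\end{abstract}

\section{Introduction}

Many faults and regime shifts leave the mean of a data sequence untouched and show only in its second moments. A sensor may become noisy, or a combination of variables that used to fluctuate may stop doing so. Such a change often has to be recognized when only a few observations lie on one side of it. It is then important to know how large the change must be when the dimension is high relative to that number.

For changes in the mean, the limits of detection are well understood. \citet{liu} obtained the minimax testing rate for sparse Gaussian changes, and \citet{li} studied heavy-tailed noise. Sharp constants and location-dependent thresholds appear in \citet{vflr} and \citet{xiang}.

Less is known for covariances. \citet{wang} gave a lower bound for localization, and \citet{moenonline} treats online detection. The work closest to ours is \citet{moen}. Suppose that $X_1,\dots,X_n\in\RR^p$ are independent and centered, with covariance $\Sigma_1$ up to time $t_0$ and $\Sigma_2$ afterwards. Let $\Delta=t_0\wedge(n-t_0)$ be the effective sample size. Moen assumes that $\op{\Sigma_1}\vee\op{\Sigma_2}\le\sigma^2$ and that the operator norm of $\Sigma_1-\Sigma_2$ is attained at an $s$-sparse vector. The signal strength is
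\begin{equation}\label{eq:moen}
\Delta\,(R\wedge R^2),\qquad R=\frac{\op{\Sigma_1-\Sigma_2}}{\sigma^2-\op{\Sigma_1-\Sigma_2}} .
\end{equation}
For $p=1$, one takes $1+R$ to be the ratio of the larger to the smaller variance. Theorem 1 of that paper says that the minimax rate for \eqref{eq:moen} is $\log\log(8n)$ when $p=1$ and the data are sub-Gaussian with bounded densities. For general $p$, the paper proves the lower bound $s\log(ep/s)\vee\log\log(8n)$ and matches it when $\Delta$ exceeds a multiple of this quantity. Whether the bound is tight for smaller $\Delta$ was left open.

Several results for stationary models are also relevant. \citet{berthet} and \citet{cai} determined the detection rate for a sparse spike of bounded size. \citet{pwbm} scanned over candidate directions to detect a negative spike. Truncated second moment arguments give sharp thresholds in sparse spiked Wigner models \citep{banks,pwb}. For sparse regression, \citet{verzelen} showed that separation distances grow exponentially once $s\log(p/s)$ exceeds the sample size. We find the same phenomenon for covariance changes.

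We measure the size of a change by the largest log variance ratio along a sparse direction,
\begin{equation}\label{eq:L}
L=L_s=\max_{v\in S^{p-1}_s}\left|\log\frac{v^\top\Sigma_1v}{v^\top\Sigma_2v}\right| ,
\end{equation}
where $S_s^{p-1}$ is the set of unit vectors with at most $s$ non-zero entries. Nothing else is assumed about the two matrices. In the setting of \eqref{eq:moen}, there is a sparse direction whose two variances are at most $\sigma^2$ and differ by $\op{\Sigma_1-\Sigma_2}$. Hence $L\ge\log(1+R)$, and our upper bounds apply in that setting too.

Our first contribution, in Section~\ref{sec:rate}, extends Moen's Theorem 1 to all $p$ and $s$. The effective sample size needed for detection is of order
\begin{equation}\label{eq:size}
s+\frac{s\log(ep/s)\vee\log\log(8\Delta)}{L\wedge L^2}.
\end{equation}
Sub-Gaussian tails are replaced by four moments. The test needs no knowledge of the sparsity, the location or the covariances.

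Our second contribution, in Section~\ref{sec:gauss}, is the sharp threshold for Gaussian data. It covers $p=1$ and every regime with $s=o(p)$. If $s\le\Delta=o(\log\binom ps)$, the critical variance ratio is
\[
e^L=\binom ps^{(2+o(1))/(\Delta-s+1)},
\]
and here normality is not needed. In the same region, the lower bound of \citet{moen} is of order $s\log(ep/s)/\Delta$ if $\log\log(8n)$ is negligible.

Our third contribution, in Section~\ref{sec:op}, is the minimax rate for the signal strength \eqref{eq:moen} over the whole parameter space.

Some questions remain. When $s$ and $\Delta$ are both close to $p$, we determine the required sample size \eqref{eq:size} but not the critical value of $L$ for each single $\Delta$. We do not obtain the sharp constant when $s\asymp p\gtrsim\log\log(8\Delta)$. We show that the bound on the densities cannot be dropped, but we do not find the rate without it. Our tests search over supports, and we make no claim of computational efficiency.

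The main results are proved in Section~\ref{sec:proofs}, using the lemmas in Section~\ref{sec:lemmas}. We write $[d]=\{1,\dots,d\}$, $x_+=x\vee0$ and $n_*=\lfloor n/2\rfloor$, and $\|\cdot\|$ is the Euclidean norm. A positive number divided by zero is $\infty$. Unnumbered constants $c$ and $C$ may change from line to line in the proofs.

\section{Results for data with four moments}\label{sec:rate}

We work with the following class of distributions.

\begin{assumption}\label{ass}
Let $w\ge(2\pi)^{-1/2}$ and $u\ge3$ be fixed.
\begin{enumerate}[label=\Alph*:]
\item The $X_i$ are independent and centered, with positive definite covariance matrices.
\item For all $i$ and all $v\ne0$, the variable $v^\top X_i/\{\EE(v^\top X_i)^2\}^{1/2}$ has a density bounded by $w$.
\item For all $i$ and all $v$, we have $\EE(v^\top X_i)^4\le u\{\EE(v^\top X_i)^2\}^2$.
\end{enumerate}
\end{assumption}

The class contains the Gaussian laws. For suitable $u$, it contains the laws satisfying Assumption 3 of \citet{moen}, or Assumption 1 of that paper when $p=1$.

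Let $\mathcal P_0$ consist of the laws in this class for which the covariance of $X_i$ does not depend on $i$. For $\D\subseteq[n_*]$ and $y:\D\to(0,\infty]$, let $\mathcal P(\D,y)$ consist of the laws with one changepoint such that $\Delta\in\D$ and $L_s\ge y(\Delta)$. The minimax testing error is
\[
\M(\D,y)=\inf_\psi\Big\{\sup_{P\in\mathcal P_0}\EE_P\psi+\sup_{P\in\mathcal P(\D,y)}\EE_P(1-\psi)\Big\},
\]
where the infimum is over all tests and an empty supremum is zero. Let $\MG(\D,y)\le\M(\D,y)$ be the same quantity for Gaussian data. Put $\gamma_0=s\log(ep/s)$ and $\gamma(t)=\gamma_0\vee\log\log(8t)$, and define
\[
r(t)=\sqrt{\frac{\gamma(t)}t}\vee\frac{\gamma(t)}{(t-s+1)_+},\qquad
r_0(t)=\sqrt{\frac{\gamma(t)}t}\vee\frac{\gamma(t)}t .
\]
The iterated logarithm is the price of not knowing the location, so it can only appear in a lower bound over a range of locations. We let $\D_m=\{m\}$ if $\gamma_0\ge\log\log(8m)$. Otherwise, $\D_m$ is the set of integers in $[\sqrt m,m]$.

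\begin{theorem}\label{thm:rate}
Let $\delta,\varepsilon\in(0,1)$. There are positive constants $C=C(\delta,w,u)$, $c=c(\delta)$ and $c_\varepsilon$ such that the following hold for all $n\ge2$, $p\ge1$, $s\in[p]$ and $m\in[n_*]$.
\begin{enumerate}[label=\Alph*:]
\item $\M([n_*],Cr)\le\delta$, and this is achieved by a test that does not depend on $s$.
\item $\MG(\D_m,cr_0)\ge1-\delta$.
\item If $s\wedge m\le cp$, then $\MG(\D_m,y)\ge1-\delta$ for every finite $y\le cr$.
\item $\MG(\D_m,y)\ge c_\varepsilon$ for every finite $y\le c_\varepsilon r$, unless both $s\ge(1-\varepsilon)p$ and $|m-p|\le\varepsilon p$.
\end{enumerate}
\end{theorem}

Note that $r_0(t)\le r(t)\le2r_0(t)$ for $t\ge2s-2$. By Part A, a change is therefore detectable once $\Delta$ is a large multiple of \eqref{eq:size}. If $\Delta$ is a small multiple of \eqref{eq:size}, then either $L\le cr_0(\Delta)$ and Part B applies, or $\Delta\le cs$ and Part C applies with $r=\infty$. Thus \eqref{eq:size} is the required sample size for all values of the parameters. For $p=1$ we have $r(\Delta)\asymp\{\log\log(8\Delta)/\Delta\}^{1/2}$. This implies Moen's theorem (see Corollary~\ref{cor:op}) and improves on it for changes near the boundary.

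Parts C and D show that the finer rate $r$ is correct all the way down to $\Delta=s$, and that no change of any size is uniformly detectable for $\Delta<s$. The exception in Part D is needed. If $s=p=\Delta$, then $r\asymp p$. For Gaussian data, however, $L\ge C\log(ep)$ is detectable by the extreme generalized eigenvalues of the two sample covariances, because a square Gaussian matrix has a polynomially bounded condition number with high probability \citep{edelman}.

Assumption \ref{ass}.B is needed as well. Under the null, let all coordinates be independent with law $\frac12\N(0,e^{-L})+\frac12\N(0,2-e^{-L})$. Under the alternative, pick one coordinate uniformly and draw its first $m$ values from $\N(0,e^{-L})$. These laws are uniformly sub-Gaussian and have kurtosis at most $6$. The likelihood ratio is an average of $p$ independent terms bounded by $2^m$, so its variance is at most $2^m/p$. If $2^m=o(p)$, no value of $L$ makes this change detectable.

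\subsection{Upper bound}\label{sec:upper}

Write $Y_i=X_{n+1-i}$. We combine two tests. Each is applied to the data and to the time-reversed data, and rejects if it rejects for either. The rejection regions are semialgebraic and hence measurable.

The first test is for short segments. Fix $\eta\in(0,1/2]$. For $s\in[p]$ and $s\le t\le n_*$, let $h=\lceil(1-\eta)(t-s+1)\rceil$ and define $\xi=\xi_{t,s}>0$ by
\[
(2w\xi)^h=\frac{\delta}{4\cdot32^t\binom ps}.
\]
The test $\psi_1$ rejects if, for some such $(t,s)$ and some $v\in S^{p-1}_s$, the inequality
\begin{equation}\label{eq:comp}
|v^\top X_i|\le\xi\,|v^\top Y_i|
\end{equation}
holds for at least $s-1+h$ indices $i\in[t]$. We analyze it by a sample compression argument in the spirit of \citet{floyd}. A direction $v$ can be fitted to $s-1$ comparisons, and the other $h$ must hold by chance.

\begin{proposition}\label{prop:short}
The test $\psi_1$ has Type I error at most $\delta/4$. There is a constant $C_1=C_1(\delta,\eta,w)\ge1$ such that its Type II error is at most $\delta/2$ whenever, for some $s\le\Delta\wedge p$,
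\[
\lceil(1-\eta)(\Delta-s+1)\rceil\,\frac{L_s}2\ge\log\binom ps+C_1\Delta .
\]
\end{proposition}

The second test is for long segments. It uses the dyadic grid of \citet{liu} and a median-of-means vote, controlled by a combinatorial bound as in \citet{depersin}. Fix a tuning parameter $\lambda\ge1$. For $s\in[p]$ and $t\le n_*$ a power of two, let $K=\lceil\lambda\gamma(t)\rceil$ and $\nu=\lfloor t/K\rfloor$. We keep only the pairs $(t,s)$ with $\nu\ge64u$. Fix $K$ disjoint blocks of size $\nu$ in $[t]$. A block $B$ votes for $v$ if
\[
\sum_{i\in B}(v^\top Y_i)^2>\exp\big(16\sqrt{u/\nu}\big)\sum_{i\in B}(v^\top X_i)^2 .
\]
The test $\psi_2$ rejects if, for some $(t,s)$, some $v\in S_s^{p-1}$ receives at least $K/2$ votes.

\begin{proposition}\label{prop:long}
There are constants $\lambda=\lambda(\delta)$ and $C_2=C_2(\delta,u)$ such that $\psi_2$ has Type I error at most $\delta/4$, and Type II error at most $\delta/2$ whenever, for some $s$, we have $\Delta\ge C_2\gamma(\Delta)$ and $L_s\ge C_2\sqrt{\gamma(\Delta)/\Delta}$.
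\end{proposition}

\subsection{Lower bound}\label{sec:lower}

Let $Q$ be the law under which all $X_i$ are $\N(0,I_p)$. For $t\le n_*$, $v\in S_s^{p-1}$ and $0\le b\le a<1$, let $P_{t,v}$ be the law under which
\begin{equation}\label{eq:alt}
X_i\sim\N(0,I_p-avv^\top)\ \text{ for }i\le t,\qquad X_i\sim\N(0,I_p+bvv^\top)\ \text{ for }i>t .
\end{equation}
Then $L_s=\log\{(1+b)/(1-a)\}$. We call the alternative \emph{one-sided} if $b=0$ and \emph{balanced} if $ta=(n-t)b$. Either type is determined by $t$, $v$ and $L$.

One-sided alternatives are those of \citet{moen}, and they are the only ones needed for Theorem~\ref{thm:rate}. What changes is the prior on $v$. With a finite set of directions, the $s-1$ continuous degrees of freedom of $v$ are lost, so we use priors that have a density on the sphere of each support.

\begin{proposition}\label{prop:flat}
For $\delta,\eta\in(0,1)$ there is a constant $c_1>0$ with the following property. Suppose that $s\le m\le n_*$, $s\le c_1p$ and $m(1-e^{-L})^2\le c_1\gamma_0$. If $L\le1$ or $(m-s+1)L/2\le(1-\eta)\gamma_0$, then $\MG(\{m\},L)\ge1-\delta$.
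\end{proposition}

\begin{proposition}\label{prop:infinite}
Let $m<s$, $m\le n_*$ and $0<L<\infty$. There are positive constants $c_2(\delta)$ and $c_2'(\varepsilon)$ such that $\MG(\{m\},L)\ge1-\delta$ if $m\le c_2p$, and $\MG(\{m\},L)\ge c_2'$ if $m\le(1-\varepsilon)p$.
\end{proposition}

\section{Results for Gaussian data}\label{sec:gauss}

For sample sizes $n_1,n_2$, with $q=n_1/(n_1+n_2)$, and for $L\in\RR$, define
\[
\I(n_1,n_2,L)=\tfrac12\big\{(n_1+n_2)\log(qe^{-L}+1-q)+n_1L\big\}.
\]
This is the Kullback--Leibler divergence from two univariate Gaussian samples with variance ratio $e^{-L}$ to the nearest law with a common variance. The signal strength and the threshold are
\[
\J=\frac{(\Delta-s+1)_+}{\Delta}\,\I(\Delta,n-\Delta,L_s),\qquad\Gamma(t)=\log\binom ps+\log\log(8t).
\]
For small $L$, we have $\I(\Delta,n-\Delta,L)\sim\Delta(n-\Delta)L^2/(4n)$. For large $L$, we have $\J\sim(\Delta-s+1)_+L/2$.

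\begin{theorem}\label{thm:sharp}
Let $\delta,\eta\in(0,1)$. There is a constant $C_*=C_*(\delta,\eta)$ such that the following hold for Gaussian data and all $n\ge2$, $p\ge1$ and $s\in[p]$.
\begin{enumerate}[label=\Alph*:]
\item There is a test, not depending on $s$, whose worst-case sum of errors is at most $\delta$ against all changepoints with $\J\ge(1+\eta)\Gamma(\Delta)+C_*s$.
\item Let $s\le m\le n_*$. The minimax testing error is at least $1-\delta$ against the changepoints with $t_0=m$ and $\J\ge(1-\eta)\log\binom ps-C_*s$. The same holds against the changepoints with $\sqrt m\le t_0\le m$ and $\J\ge(1-\eta)\Gamma(m)-C_*s$.
\end{enumerate}
\end{theorem}

If $s=o(\Gamma)$, the minimax error thus falls from one to zero at $\J\sim\Gamma$. This condition holds when $p/s\to\infty$, and when $p$ is fixed and $\Delta\to\infty$. No relation between $\Delta$ and $\Gamma$ is required. For very short segments, the threshold is the same over the whole class of Assumption~\ref{ass}.

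\begin{corollary}\label{cor:universal}
Fix $\eta>0$, and consider a sequence of problems with $s\le m\le n_*$ and $m=o(\log\binom ps)$. If $(m-s+1)L\ge(2+\eta)\log\binom ps$, then $\M(\{m\},L)\to0$. If $(m-s+1)L\le(2-\eta)\log\binom ps$, then $\MG(\{m\},L)\to1$.
\end{corollary}

This follows directly from Propositions~\ref{prop:short} and~\ref{prop:flat}, since the hypothesis forces $p/s\to\infty$.

The upper bound in Theorem~\ref{thm:sharp} combines $\psi_1$ with a sparse version of Roy's largest root test. For bounded $L$, the lower bound uses balanced alternatives and a truncated second moment. The main step is Lemma~\ref{lem:pair}. It shows that two directions with inner product $\tau$ share at most a fraction $|\tau|$ of the information, which is exactly what the entropy of the supports can pay for. Its proof uses that the shorter segment is the one with the smaller variance.

\section{Consequences for the operator norm}\label{sec:op}

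We now return to the problem of \citet{moen}, with data satisfying Assumption~\ref{ass}. Under the null, the common covariance has operator norm $\sigma^2$. The alternative contains all changepoints, at any location, that satisfy the conditions stated before \eqref{eq:moen} and have signal strength \eqref{eq:moen} at least $\rho$. Let $\Mop(\rho)$ be the minimax testing error.

\begin{corollary}\label{cor:op}
Let $\delta,\eta\in(0,1)$.
\begin{enumerate}[label=\Alph*:]
\item Let $s=1$ and $\rho^*=p^2\vee\log\log(8n)$. Then $\Mop(C\rho^*)\le\delta$ and $\Mop(c\rho^*)\ge1-\delta$, for positive constants $C=C(\delta,w,u)$ and $c=c(\delta)$.
\item Let $s\ge2$. Then $\inf_{\rho>0}\Mop(\rho)$ is at least a positive absolute constant, and it tends to one as $p\to\infty$.
\item Let $p=1$, let the data be Gaussian, and let $1+R$ be the ratio of the larger to the smaller variance, with no bound on their size. As $n\to\infty$, the minimax error tends to zero if $\rho=(4+\eta)\log\log n$ and to one if $\rho=(4-\eta)\log\log n$.
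\end{enumerate}
\end{corollary}

The lower bounds hold already for Gaussian data. The bound $s\log(ep/s)\vee\log\log(8n)$ is thus far from the minimax rate when $p$ is large. Part C gives the exact constant in Moen's Theorem 1 for Gaussian data. It is the constant suggested by the Darling--Erd\H{o}s limits for likelihood ratio statistics \citep{horvath}.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of results from Section \ref{sec:rate}}

\begin{proof}[Proof of Proposition \ref{prop:short}]
Consider first the null hypothesis. Fix $(t,s)$ and a set of $s$ coordinates, and restrict all vectors to these coordinates. For fixed $v\ne0$, condition on $Y_i$ and use Assumption \ref{ass}.B together with $\EE|v^\top Y_i|\le\{\EE(v^\top X_i)^2\}^{1/2}$. This shows that \eqref{eq:comp} has probability at most $2w\xi$. By the same assumption, $X_i$ lies in any given hyperplane with probability zero. So almost surely any $s$ of the vectors $X_1,\dots,X_t$ are linearly independent.

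Suppose that some $v_0\ne0$ satisfies \eqref{eq:comp} for all $i\in G$, where $|G|\ge s-1+h\ge s$. Choose signs $\epsilon_i$ with $\epsilon_iv_0^\top Y_i\ge0$, and consider the polyhedral cone
\[
\{v\in\RR^s:\ v^\top(\xi\epsilon_iY_i+X_i)\ge0\text{ and }v^\top(\xi\epsilon_iY_i-X_i)\ge0\text{ for all }i\in G\}.
\]
It contains $v_0$. It contains no line, since a line in it would be orthogonal to $X_i$ for all $i\in G$. Hence it has an extreme ray. A vector $v_*$ spanning this ray satisfies \eqref{eq:comp} for all $i\in G$. It is also orthogonal to $s-1$ linearly independent vectors among the $2t$ vectors $X_i\pm\xi Y_i$.

There are at most $4^t$ ways to select $s-1$ of these vectors. For a fixed selection, the line orthogonal to them is determined by at most $s-1$ of the pairs $(X_i,Y_i)$, and the other pairs are independent of it. At least $h$ of the other pairs must satisfy \eqref{eq:comp}. This has probability at most $2^t(2w\xi)^h$. Summing over selections, supports, $s\le t$, $t\ge1$ and the two time directions bounds the Type I error by
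\[
2\sum_{t\ge1}t\,8^t\,\frac{\delta}{4\cdot32^t}=\frac{2\delta}9 .
\]

Under the alternative, take $t=\Delta$ and $k=t-s+1$, and let $v$ attain \eqref{eq:L}. After reversing time if necessary, $v^\top\Sigma_1v=e^{-L}v^\top\Sigma_2v$. Conditioning on $X_i$ shows that \eqref{eq:comp} fails with probability at most $2we^{-L/2}/\xi$. The test accepts only if there are at least $k-h+1>\eta k$ failures. By Markov's inequality, this has probability at most $\delta/2$ provided that
\[
\frac L2\ge\log\frac1\xi+\log\frac{4wt}{\delta\eta k}.
\]
Now $h\log(1/\xi)\le\log\binom ps+Ct$ and $h\log(t/k)\le k\log(t/k)\le t$. The stated condition is therefore sufficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Fix $(t,s)$ and $v$, and put $y=16\sqrt{u/\nu}$. By Chebyshev's inequality, the ratio of a block sum to its mean differs from one by more than $4\sqrt{u/\nu}\le1/2$ with probability at most $1/16$. So with probability at least $7/8$, the logarithm of the ratio of the two block sums is within $y$ of the log variance ratio along $v$.

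Under the null, each block thus votes for a fixed $v$ with probability at most $1/8$. Let $V(v)$ be the number of votes, and let $V'(v)$ be the number in an independent copy of the data. By Markov's inequality, $\PP\{V'(v)\ge K/4\}\le1/2$ for every fixed $v$. Hence
\[
\PP\{\exists v:V(v)\ge K/2\}\le2\,\PP\{\exists v:V(v)-V'(v)>K/4\}.
\]
On a given support, the $2K$ votes are determined by the signs of $2K$ quadratic polynomials in $s$ variables. A family of $M\ge s$ real polynomials of degree at most $d$ in $s$ variables has at most $(8edM/s)^s$ sign patterns \citep[Corollary 2.1]{goldberg}. Exchange each block with its copy according to an independent fair coin. This does not change the joint law, and Hoeffding's inequality bounds the last display by
\[
2\binom ps\Big(\frac{32eK}s\Big)^se^{-K/32}\le\exp\{C\gamma(t)-K/64\},
\]
where $C$ is absolute. Since $K\ge\lambda\gamma(t)$ and $\gamma(t)\ge\{s+\log\log(8t)\}/2$, the sum over $s$, dyadic $t$ and both time directions is at most $\delta/4$ for large $\lambda$.

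Under the alternative, take $t\in(\Delta/2,\Delta]$ dyadic, and take $v$ and the time direction as in the previous proof. For large $C_2$ we have $\nu\ge64u$ and $L>2y$. Each block then votes for $v$ with probability at least $7/8$. By Hoeffding's inequality, the test accepts with probability at most $e^{-9K/32}$, which is at most $\delta/2$ for large $\lambda$.
\end{proof}

In the remaining proofs, $\ell_{t,v}=dP_{t,v}/dQ$, and $f$ is the average of $\ell_{t,v}$ over the prior. We let $v,v'$ be independent draws from the prior, with supports $S,S'$, and we put $\tau=\langle v,v'\rangle$ and $H=|S\cap S'|$. If the supports are uniform among the sets of size $s$, then
\begin{equation}\label{eq:hyper}
\EE H=s^2/p,\qquad\PP(H\ge j)\le\binom sj(s/p)^j .
\end{equation}
For one-sided alternatives at $t=m$, we have $a=1-e^{-L}\le L\wedge1$, and Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:chi}
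\EE_Qf^2=\EE(1-a^2\tau^2)^{-m/2}.
\end{equation}
By the same lemma, the minimax error is close to one if $\EE_Qf^2$ is close to one.

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Draw $S$ uniformly. Then draw $v$ uniformly from the unit sphere of $\RR^S$, conditioned on $1/2\le\sqrt s\,|v_j|\le2$ for all $j\in S$. The conditioning event has probability at least $4^{-s}$. Indeed, it occurs for a normalized standard Gaussian vector whenever all its entries had modulus in $[1,2]$.

Let $\alpha=1-\eta/2$. If $H\le\alpha s$, then $\tau^2\le1-(s-H)/(4s)\le1-\eta/8$. If $L\le1$, then $a^2\le1/2$. In either case,
\[
(1-a^2\tau^2)^{-m/2}\le\exp(4ma^2\tau^2/\eta)\le\exp(\gamma_0\tau^2/64)
\]
for small $c_1$. By Lemma~\ref{lem:overlap}, the right-hand side has expectation $1+o(1)$ as $p/s\to\infty$.

It remains to bound the contribution of $\{H>\alpha s\}$ to \eqref{eq:chi} when $L>1$. By \eqref{eq:hyper} and Lemma~\ref{lem:sphere}(i), it is at most
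\[
2^s(s/p)^{\alpha s}\cdot4^s\cdot s\,e^{(m-s+1)L/2}\le\exp(Cs-\eta\gamma_0/2).
\]
This tends to zero as $p/s\to\infty$, uniformly in $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Reducing $s$ only shrinks the alternative, so we may assume that $s=m+1$. Draw $S$ uniformly, and draw $v$ uniformly from the unit sphere of $\RR^S$. Let $f_S$ be the average of $\ell_{m,v}$ given $S$. Put $\tilde f_S=f_S\ind\{f_S\le T\}$, and let $\tilde f\le f$ be the average of $\tilde f_S$ over $S$. By Lemma~\ref{lem:renyi},
\[
\EE_Q\tilde f\ge1-T^{-1/2}\EE_Qf_S^{3/2}\ge1-\delta^2/4\qquad\text{for }T=Cs^3/\delta^4 .
\]
Let $\mu=\sum_{j\in S'}v_j^2$, so that $\EE\mu=s/p$. For fixed $v$ and $S'$, the quantity $\EE_Q(\ell_{m,v}\tilde f_{S'})$ is at most $T$. It is also at most $(1-\mu)^{-1}$, by Lemma~\ref{lem:sphere}(ii). Hence, for any $\mu_0<1$,
\[
\EE_Q\tilde f^2\le\EE\big[(1-\mu)^{-1}\ind\{\mu\le\mu_0\}\big]+T\,\PP(\mu>\mu_0).
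\]

For the first claim, take $\mu_0=1/2$ and assume that $s/p\le1/4$. Lemma~\ref{lem:sphere}(iii) and \eqref{eq:hyper} give
\[
\EE_Q\tilde f^2\le1+2s/p+T\min(2e^{-s/64},s^2/p).
\]
This tends to one as $p/s\to\infty$, uniformly in $s$: use the first term of the minimum for large $s$ and the second for bounded $s$.

For the second claim, take $\delta=1/2$. If $p<2/\varepsilon$, then $\EE_Q\tilde f^2\le T\le C(\varepsilon)$. Otherwise $s/p\le1-\varepsilon/2$, and $\mu_0=1-\varepsilon/4$ gives $\EE_Q\tilde f^2\le4/\varepsilon+2Te^{-\varepsilon^2s/64}\le C(\varepsilon)$. Both claims now follow from Lemma~\ref{lem:second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For Part A, use $\psi_1\vee\psi_2$ with $\eta=1/2$, and let $L\ge Cr(\Delta)$. If $\Delta\ge C_2\gamma(\Delta)$, then Proposition~\ref{prop:long} applies. Otherwise $\log\binom ps+C_1\Delta\le(1+C_1C_2)\gamma(\Delta)$, while $(\Delta-s+1)L\ge C\gamma(\Delta)$. Proposition~\ref{prop:short} then applies for large $C$.

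We prove the lower bounds in two steps.

\textbf{Step 1.} We show that Parts B, C and D hold for every $m$ if $\D_m$ is replaced by $\{m\}$ and $\gamma$ by $\gamma_0$. This proves them when $\gamma_0\ge\log\log(8m)$. Put $k=m-s+1$.

\emph{Part C.} For $m<s$ this is Proposition~\ref{prop:infinite}. For $m\ge s$, the bound $L\le cr(m)$ implies $(mL^2)\wedge(kL)\le c\gamma_0$. Since $a\le L\wedge1$, we get
\[
ma^2\le(mL^2)\wedge(kL+s)\le c\gamma_0+s .
\]
This is at most $c_1\gamma_0$ if $c$ and $s/p$ are small. If $L>1$, then $kL\le mL^2$, and so $kL\le c\gamma_0$. Proposition~\ref{prop:flat} therefore applies with $\eta=1/2$. Let $c_3\le1$ denote the constant obtained for Part C.

\emph{Part B.} As $r_0\le r$, we may assume that $s\wedge m>c_3p$. Then $\gamma_0\le p\le(s\wedge m)/c_3$. For $L=cr_0(m)$, this gives $L\le c/c_3$ and $mL^2\le(c/c_3)^2s$. Let $v$ have a fixed support and independent entries $\pm s^{-1/2}$. For small $c$, \eqref{eq:chi} is at most $\EE\exp(ma^2\tau^2)\le(1-2ma^2/s)^{-1/2}$, which is close to one.

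\emph{Part D.} If $m<s$, the hypothesis implies $m<(1-\varepsilon)p$, and Proposition~\ref{prop:infinite} applies. Let $m\ge s$. If $m\ge(1+\varepsilon/4)s$, or if $s$ is bounded by a constant $s_0(\varepsilon)$, then $r(m)\le C(\varepsilon)r_0(m)$, and Part B applies with $\delta=1/2$. If $s\le c_3(1/2)\,p$, then Part C applies with $\delta=1/2$.

In the remaining case we have $m<(1+\varepsilon/4)s$, $s>s_0(\varepsilon)$ and $\gamma_0\le Cs$, and the hypothesis implies $s<(1-\varepsilon)p$. Use the prior from the proof of Proposition~\ref{prop:infinite}, now with sparsity $s$ and without truncation. Take $\mu_0=1-\varepsilon/2$. For large $s_0$ we have $\mu_0m/(s-1)\le1-\varepsilon/8$. The three parts of Lemma~\ref{lem:sphere} give
\[
\EE_Qf^2\le8/\varepsilon+se^{kL/2}\cdot2e^{-\varepsilon^2s/16}.
\]
Since $kr(m)\le Cs$, the right-hand side is at most $C(\varepsilon)$ when $L\le c_\varepsilon r(m)$ and $c_\varepsilon$ is small. Lemma~\ref{lem:second} gives the claim.

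\textbf{Step 2.} Suppose that $\log\log(8m)>\gamma_0\ge s$. Then $\sqrt m\ge2s-2$, so $r\le2r_0$ on $\D_m$, and it suffices to prove Part B. If $m$ is bounded by a constant $m_0(\delta)$, then $\gamma(m)\le C(\delta)\gamma_0$ and Step 1 applies.

For larger $m$, fix $v=e_1$ and draw $t$ uniformly from the $N$ grid points of Lemma~\ref{lem:grid}. Use the one-sided alternative with $L=cr_0(t)$, where $c\le1/2$. Then $ta^2\le\frac14\log\log(8m)$. The pairs of distinct grid points contribute at most $1+o(1)$ to $\EE_Qf^2$. The equal pairs contribute at most $(\log8m)^{1/4}/N=o(1)$. Taking $m_0$ large completes the proof.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:gauss}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, Part A]
Put $\theta=\eta/20$. We use $\psi_1$ with $\theta$ in place of $\eta$, and we set $L_0=2C_1/\theta$.

Suppose first that $L>L_0$, and let $k=\Delta-s+1$. We have $k\ge1$ because $\J>0$. Lemma~\ref{lem:info} gives $kL/2\ge\J$. Moreover, $C_1\Delta\le\theta kL/2+C_1s$. For $C_*\ge2C_1$, it follows that
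\[
(1-\theta)\frac{kL}2-C_1\Delta\ge(1-2\theta)\J-C_1s\ge\log\binom ps .
\]
So Proposition~\ref{prop:short} applies.

For $L\le L_0$ we add a test $\psi_3$, again applied in both time directions. Let $t$ range over the numbers $\lceil(1+\theta)^j\rceil\le n_*$ with $j\ge0$, and put $t'=t\vee\lceil n-(1+\theta)t\rceil$. Let $\widehat L_t(v)$ be the logarithm of the ratio of the mean of $(v^\top X_i)^2$ over the last $t'$ observations to its mean over the first $t$. For $s\le t\wedge p$, define $y_{t,s}>0$ by
\[
\I(t,t',y_{t,s})=(1+\theta)\Gamma(t)+\lambda s .
\]
The test $\psi_3$ rejects if $\sup_{v\in S_s^{p-1}}|\widehat L_t(v)|>(1+\theta)y_{t,s}$ for some pair $(t,s)$ with $y_{t,s}\le L_0$.

Under the null, whiten the data on each support and apply Lemma~\ref{lem:roy}. The pair $(t,s)$ causes a rejection with probability at most $e^{(C-\lambda)s}(\log8t)^{-1-\theta}$. The sum over all pairs and both directions is at most $\delta/4$ for large $\lambda$.

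Under the alternative, we may assume that $t_0=\Delta$. Choose a grid point $t$ with $t\le\Delta\le(1+\theta)t$. Then
\[
(1-\theta)\Delta\le t\le\Delta,\qquad(1-\theta)(n-\Delta)\le t'\le n-\Delta .
\]
By Lemma~\ref{lem:info}, $C_*s\le\J\le\Delta(L/2\wedge L^2/4)$. Since $L\le L_0$, both $t/s$ and $tL^2$ are as large as we wish when $C_*$ is large. The same lemma gives
\[
\I\big(t,t',L/(1+\theta)^2\big)\ge\frac{1-\theta}{(1+\theta)^4}\,\J\ge(1+\theta)\Gamma(t)+\lambda s
\]
for large $C_*$, because $(1+\theta)^5\le(1-\theta)(1+\eta)$. Hence $(1+\theta)y_{t,s}\le L/(1+\theta)$, and in particular $y_{t,s}\le L_0$. At a vector $v$ attaining \eqref{eq:L}, Chebyshev's inequality gives $|\widehat L_t(v)|\ge L-C(\delta)/\sqrt t$ with probability at least $1-\delta/2$. This exceeds $L/(1+\theta)$ for large $C_*$. So $\psi_1\vee\psi_3$ has the required errors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, Part B]
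Let $\J_*$ be the stated lower bound on $\J$. If $\J_*\le0$, the alternative contains arbitrarily small changes and there is nothing to prove. So assume that $\J_*>0$. At any location $t\ge s$, there is then a unique $L$ with $\J=\J_*$. Put $\beta=\log(p/s)$, so that $\log\binom ps\le\gamma_0=s\beta+s$.

\textbf{One location.} Here $\J_*>0$ forces $\beta\ge C_*-1$, so we may take $\beta$ as large as we wish. Let $k=m-s+1$ and $\I=\I(m,n-m,L)$. Let $L_0=L_0(\delta,\eta)$ be a large constant.

If $L>L_0$, Lemma~\ref{lem:info} gives $k(L/2-1)\le\J_*\le(1-\eta)\gamma_0$. For large $L_0$, this yields $kL/2\le(1-\eta/2)\gamma_0$ and $m\le k+s\le2\gamma_0/L_0+s$. Proposition~\ref{prop:flat} applies, with $\eta/2$ in place of $\eta$, once $L_0$ and $\beta$ are large.

If $L\le L_0$, then for large $C_*$,
\[
\I=\J_*+(s-1)\I/m\le\J_*+sL_0/2\le(1-\eta)s\beta .
\]
Use balanced alternatives. Let $v$ have a uniform support and independent entries $\pm s^{-1/2}$, so that $|\tau|\le H/s$. Let $\tilde f$ be the average of $\ell_{m,v}\ind_{G_{m,v}}$, with the events $G_{m,v}$ of Lemma~\ref{lem:pair} and $M=8/\delta$. Then $\EE_Q\tilde f\ge1-\delta^2/4$.

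Let $\alpha=1/512$. For $H\le\alpha s$, we drop the truncation. Lemma~\ref{lem:second} and \eqref{eq:energy} give
\[
\EE_Q\ell_{m,v}\ell_{m,v'}\le e^{8\I\tau^2}\le e^{8\gamma_0\tau^2}.
\]
By Lemma~\ref{lem:overlap}, these pairs contribute at most $1+o(1)$ to $\EE_Q\tilde f^2$ as $\beta\to\infty$. By \eqref{eq:hyper} and Lemma~\ref{lem:pair}, the other pairs contribute at most
\[
\sum_{\alpha s<j\le s}2^s\exp\big(-j\beta+j\I/s+CM\sqrt{\I}\big)\le s2^s\exp\big(-\eta\alpha s\beta+CM\sqrt{s\beta}\big).
\]
This tends to zero as $\beta\to\infty$, uniformly in $s$. Lemma~\ref{lem:second} gives the first claim.

\textbf{A range of locations.} Put $\omega_m=\log\log(8m)$. If $\omega_m\le\eta\Gamma(m)/2$, then $(1-\eta)\Gamma(m)\le(1-\eta/2)\log\binom ps$, and the first claim applies with $\eta/2$. Otherwise,
\[
C_*s\le\Gamma(m)\le2\omega_m/\eta .
\]
So $m$ is as large as we wish. For large $C_*$, we also have $(s+1)2^s\le e^{\eta\omega_m/4}$.

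Draw $t$ uniformly from the grid of Lemma~\ref{lem:grid}, and draw $v$ independently as above. Use the balanced alternative with $\J=\J_*$, and let $\I_t$ be its information. Since $t\ge\sqrt m\ge2s$, we have $\I_t\le2\Gamma(m)\le4\omega_m/\eta$. The last bound in Lemma~\ref{lem:info} then forces $L\le1$ for large $m$. Consequently,
\[
\I_t\le\J_*+s/2\le(1-\eta)(s\beta+\omega_m).
\]
Define $\tilde f$ by the same truncation as before. By \eqref{eq:energy}, $ta^2\le8\I_t\le32\omega_m/\eta$. Lemma~\ref{lem:grid} shows that pairs of distinct grid points contribute at most $1+o(1)$ to $\EE_Q\tilde f^2$. By \eqref{eq:hyper} and Lemma~\ref{lem:pair}, the equal pairs contribute at most
\[
\frac1N\max_t\sum_{j=0}^s2^s\exp\Big\{\frac js(\I_t-s\beta)+CM\sqrt{\I_t}\Big\}
\le\frac1N\exp\big\{(1-3\eta/4)\omega_m+C'\sqrt{\omega_m}\big\},
\]
where $C'=C'(\delta,\eta)$. This tends to zero, because $\log N\sim\omega_m$. Lemma~\ref{lem:second} completes the proof.
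\end{proof}

\subsection{Proofs of results from Section \ref{sec:op}}

\begin{proof}[Proof of Corollary \ref{cor:op}]
By scaling, we may take $\sigma=1$. One-sided alternatives belong to Moen's class and have $R=e^L-1$. The lower bounds of Theorem~\ref{thm:rate} therefore apply. Part B follows from Parts C and D of that theorem, with $m=1$ and $\varepsilon=1/3$.

For the lower bound in Part A, Theorem~\ref{thm:rate}.B with $m=n_*$ gives the term $\log\log(8n)$, since $R\ge L$. For the term $p^2$, take $m=1$, let $v$ be a uniformly chosen coordinate vector, and choose $R$ with $R\wedge R^2=cp^2$, where $c\le1$. Then $R\le\sqrt c\,p^2$, and \eqref{eq:chi} gives
\[
\EE_Qf^2-1=\frac1p\Big(\frac{1+R}{\sqrt{1+2R}}-1\Big)\le\frac{\sqrt R}p\le c^{1/4}.
\]

For the upper bound in Part A, suppose that $\Delta(R\wedge R^2)\ge C\rho^*$. Then $e^L\ge R\ge Cp^2/\Delta$. Proposition~\ref{prop:short} with $\eta=1/2$ applies if $e^L\ge e^{4C_1}p^2$. It also applies if $\Delta\ge3$ and $e^L\ge e^{4C_1}p$. For large $C$, this covers all $\Delta\le Ce^{-4C_1}p$. For larger $\Delta$, the ratio $\Delta/\gamma(\Delta)$ is as large as we wish, and
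\[
\Delta L^2\ge(\log2)^2\,\Delta(R^2\wedge1)\ge(\log2)^2(\Delta\wedge C\rho^*).
\]
Since $\rho^*\ge\gamma(\Delta)$, Proposition~\ref{prop:long} applies.

In Part C, we have $\J=\I(\Delta,n-\Delta,L)\le\Delta L^2/4$. The alternatives in Theorem~\ref{thm:sharp}.B with $m=n_*$ thus satisfy $\Delta(R\wedge R^2)\ge(4\J)\wedge\sqrt{n_*}$. This gives the lower bound.

For the upper bound, we have $R\ge R_0=(\rho/\Delta)^{1/2}$ with $\rho=(4+\eta)\log\log n$. Fix a small $\varepsilon>0$, and combine three tests.
\begin{itemize}
\item If $\Delta\le\log n$, then $R_0/r(\Delta)\to\infty$ and $r(\Delta)\le1$. By concavity, $L/r(\Delta)\ge\log\{1+R_0/r(\Delta)\}\to\infty$, and Theorem~\ref{thm:rate}.A applies.
\item If $\log n<\Delta\le\varepsilon n$, then $R_0\to0$, and Lemma~\ref{lem:info} gives $\J\ge(1-\varepsilon-o(1))\rho/4$. For small $\varepsilon$, Theorem~\ref{thm:sharp}.A applies.
\item If $\Delta>\varepsilon n$, then $nL^2\to\infty$. It suffices to compare the empirical variances of the first and last $\lceil\varepsilon n\rceil$ observations.\qedhere
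\end{itemize}
\end{proof}

\section{Auxiliary Lemmas}\label{sec:lemmas}

The first lemma collects standard facts.

\begin{lemma}\label{lem:second}
Let $f$ be the likelihood ratio, with respect to $Q$, of a mixture of alternatives, and let $0\le\tilde f\le f$. The minimax error is at least $1-\{\EE_Q(\tilde f-1)^2\}^{1/2}$. If $\EE_Q\tilde f\ge1/2$, it is also at least $1/(64\,\EE_Q\tilde f^2)$.

Moreover, let $\ell$ and $\ell'$ be the likelihood ratios of the centered Gaussian laws in which $X_i$ has covariance $I_p+d_ivv^\top$ and $I_p+d_i'v'v'^\top$, respectively, where $|d_i|,|d_i'|<1$. Then
\[
\EE_Q\ell\ell'=\prod_{i=1}^n(1-d_id_i'\tau^2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The sum of errors of any test is at least $\EE_Q(1\wedge f)\ge\EE_Q(1\wedge\tilde f)$. The first bound follows from $1\wedge x\ge1-|x-1|$. The second follows from the Paley--Zygmund inequality, which gives $Q(\tilde f\ge1/4)\ge1/(16\,\EE_Q\tilde f^2)$. For one observation with covariances $\Sigma$ and $\Sigma'$, the Gaussian integral equals $\det\{I_p-(\Sigma-I_p)(\Sigma'-I_p)\}^{-1/2}$, which gives the product formula.
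\end{proof}

The next lemma is a variant of Lemma 1 of \citet{cai}.

\begin{lemma}\label{lem:overlap}
Let $v$ have a uniform support of size $s$. Given the support and the moduli of the entries, let the signs be independent and fair, and assume that all moduli are at most $2/\sqrt s$. Fix $A>0$ and $\alpha\in(0,1]$ with $A\alpha\le1/64$. Then, as $p/s\to\infty$ and uniformly in $s$,
\[
\EE\big[(e^{A\gamma_0\tau^2}-1)\ind\{H\le\alpha s\}\big]\to0 .
\]
\end{lemma}

\begin{proof}
Let $\kappa=\log(ep/s)$. Given the supports and moduli, $\tau$ is a sum of $H$ independent symmetric terms bounded by $4/s$. If $H\le s/(64A\kappa)$, the conditional expectation of $e^{A\gamma_0\tau^2}$ is therefore at most
\[
(1-32A\kappa H/s)^{-1/2}\le1+32A\kappa H/s .
\]
This range contributes at most $32A\kappa s/p\to0$.

For $j>s/(64A\kappa)$, \eqref{eq:hyper} gives $\PP(H=j)\le(64eA\kappa s/p)^j\le(s/p)^{j/2}$ once $p/s$ is large. If also $H=j\le\alpha s$, then $A\gamma_0\tau^2\le16A\kappa j^2/s\le\kappa j/4$. This range contributes at most $\sum_{j\ge1}(es/p)^{j/4}\to0$.
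\end{proof}

\begin{lemma}\label{lem:sphere}
Let $v$ be a unit vector, let $|S'|=s$, and put $\mu=\sum_{j\in S'}v_j^2$. Let $v'$ be uniform on the unit sphere of $\RR^{S'}$. Put $a=1-e^{-L}$ and $\Phi=\EE_{v'}(1-a^2\tau^2)^{-m/2}$.
\begin{enumerate}[label=(\roman*)]
\item If $m\ge s$, then $\Phi\le se^{(m-s+1)L/2}$.
\item If $\mu m<s-1$, then $\Phi\le\{1-\mu m/(s-1)\}^{-1}$.
\item Suppose that $S$ and $S'$ are independent and uniform, and that $v$ is uniform on the unit sphere of $\RR^S$. Then $\PP(\mu>s/p+\varepsilon)\le2e^{-\varepsilon^2s/4}$ for all $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau^2=\mu(1-W)$, where $W\sim\mathrm{Beta}((s-1)/2,1/2)$, with $W=0$ if $s=1$. Rescaling the Beta integral from $[0,x]$ to $[0,1]$ shows that $\PP(W\le x)\le x^{(s-1)/2}$ for $0<x\le1$.

For (i), put $k=m-s+1$. Since $1-a^2\tau^2\ge e^{-L}\vee W$,
\[
\Phi\le1+\int_{e^{-L}}^1\frac m2x^{-m/2-1}x^{(s-1)/2}\,dx=1+\frac mk(e^{kL/2}-1)\le se^{kL/2}.
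\]
For (ii), use $1-a^2\tau^2\ge1-\mu(1-W)\ge W^\mu$. The variable $W^{(s-1)/2}$ is stochastically larger than a uniform variable $U$ on $[0,1]$. So $\Phi\le\EE U^{-\mu m/(s-1)}$, which is the stated bound.

For (iii), Hoeffding's inequality for sampling without replacement gives $\PP(H/s>s/p+\varepsilon/2)\le e^{-\varepsilon^2s/2}$. Given $H$, the variable $\mu$ is $\mathrm{Beta}(H/2,(s-H)/2)$, with mean $H/s$. A $\mathrm{Beta}(\alpha_1,\alpha_2)$ variable is sub-Gaussian with variance proxy $1/\{4(\alpha_1+\alpha_2+1)\}$ \citep{marchal}. Hence $\PP(\mu>H/s+\varepsilon/2)\le e^{-\varepsilon^2s/4}$.
\end{proof}

\begin{lemma}\label{lem:renyi}
Let $m=s-1\ge1$, and let $f_S$ be as in the proof of Proposition~\ref{prop:infinite}. Then $\EE_Qf_S^{3/2}\le Cs^{3/2}$ for an absolute constant $C$ and every $a<1$.
\end{lemma}

\begin{proof}
The ratio $f_S$ depends only on the $m\times s$ matrix $Z$ formed by the first $m$ observations on $S$. Consider first $a=1$, so that the rows of $Z$ are standard Gaussian in $v^\perp$. The mixture law and the null law of $Z$ are both invariant under right multiplication by orthogonal matrices. Under them, $ZZ^\top$ is Wishart with $s-1$ and $s$ degrees of freedom, respectively. So $f_S$ exists and is proportional to $\det(ZZ^\top)^{-1/2}$.

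Under $Q$, this determinant is a product of independent variables $\chi^2_2,\dots,\chi^2_s$. Therefore
\[
\EE_Qf_S^{3/2}=\prod_{j=2}^s\frac{\EE\chi_j^{-3/2}}{(\EE\chi_j^{-1})^{3/2}}\le C\prod_{j=3}^s\Big(\frac j{j-2}\Big)^{3/4}\le Cs^{3/2}.
\]
Here we used that $\EE\chi_2^{-3/2}<\infty$, that $\EE\chi_j^{-2}=1/(j-2)$ for $j\ge3$, and that $\EE\chi_j^{-1}\ge j^{-1/2}$.

Now let $a<1$, and let $Z'$ be an independent standard Gaussian matrix. The randomization $Z\mapsto\sqrt a\,Z+\sqrt{1-a}\,Z'$ preserves the null law. It sends the mixture with parameter $1$ to the mixture with parameter $a$. By Jensen's inequality, it does not increase the moment of order $3/2$.
\end{proof}

The following geometric prior on locations is adapted from \citet{liu}.

\begin{lemma}\label{lem:grid}
Let $m\le n_*$, $g=\lceil\log m\rceil$, $N=\lfloor\log m/(2\log g)\rfloor$, and $t_j=\lceil\sqrt m\rceil g^{j-1}$ for $j\in[N]$. For large $m$, all $t_j$ lie in $[\sqrt m,m]$, and $\log N\sim\log\log(8m)$. Suppose that the alternative at each grid point $t$ is one-sided or balanced, with $ta^2\le A\log\log(8m)$ for a fixed $A$. Then $\EE_Q\ell_{t,v}\ell_{t',v'}\le1+o(1)$ as $m\to\infty$, uniformly in $v$, $v'$ and distinct grid points $t,t'$.
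\end{lemma}

\begin{proof}
The first claims are immediate. Let $t<t'$ have parameters $(a,b)$ and $(a',b')$. These are all small for large $m$. We have $b'\le a'$ and $(n-t)b\le ta$. By Lemma~\ref{lem:second},
\[
\log\EE_Q\ell_{t,v}\ell_{t',v'}\le\sum_i|d_id_i'|\le taa'+(n-t)ba'\le2taa'\le\frac{2A\log\log(8m)}{\sqrt g}\to0 .\qedhere
\]
\end{proof}

For the remaining lemmas, let $n_1\le n_2$ and $q=n_1/(n_1+n_2)$. Write $\I(L)=\I(n_1,n_2,L)$ and $D(x)=(x-1-\log x)/2$. For $L\in\RR$, put
\[
x_1=\frac1{q+(1-q)e^L},\qquad x_2=e^Lx_1 .
\]
Then $\sum_in_i(x_i-1)=0$ and $\I(L)=\sum_in_iD(x_i)$. Consider two centered univariate Gaussian samples of sizes $n_1$ and $n_2$, with empirical second moments $\hat x_1$ and $\hat x_2$. The likelihood ratio $\ell$ of the variances $(x_1,x_2)$ against $(1,1)$ satisfies
\begin{equation}\label{eq:lr}
\log\ell=\I(L)+\frac12\sum_{i=1}^2n_i\Big(1-\frac1{x_i}\Big)(\hat x_i-x_i)
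=\I(L)+\frac{n_2(x_2-1)}2\Big(\frac{\hat x_2}{x_2}-\frac{\hat x_1}{x_1}\Big).
\end{equation}
For $L>0$, the balanced alternative \eqref{eq:alt} with $t=n_1$ and $n-t=n_2$ has $1-a=x_1$ and $1+b=x_2$. Since $D(1-a)\ge a^2/4$ and $n_2b^2\le n_1a^2$,
\begin{equation}\label{eq:energy}
n_1a^2+n_2b^2\le8\,\I(L).
\end{equation}

\begin{lemma}\label{lem:info}
The function $\I(n_1,n_2,L)$ is non-decreasing in each of $n_1$ and $n_2$, and homogeneous of degree one in $(n_1,n_2)$. For $n_1\le n_2$, it is strictly increasing in $L\ge0$. For $L\ge0$ and $\lambda\ge1$, we have $\I(L)\le\I(-L)$ and $\I(\lambda L)\le\lambda^2\I(L)$, and
\[
n_1\Big(\frac L2-1\Big)\le\I(L)\le n_1\Big(\frac L2\wedge\frac{L^2}4\Big),\qquad
\I(L)\ge\frac{n_1(1-q)}2(e^{-L}-1+L).
\]
\end{lemma}

\begin{proof}
The first sentence follows from $\I=\min_{x>0}\{n_1D(e^{-L}/x)+n_2D(1/x)\}$. The bounds that are linear in $L$ follow from $-2q\le\log(qe^{-L}+1-q)\le0$. For the rest, note that $\I(0)=\I'(0)=0$ and
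\[
\I''(L)=\frac{n_1(1-q)e^{-L}}{2(qe^{-L}+1-q)^2}=\frac{n_1+n_2}{8\cosh^2\{(L+\log(n_2/n_1))/2\}} .
\]
On $L\ge0$, this is decreasing and at most $\I''(-L)$, and it lies between $n_1(1-q)e^{-L}/2$ and $n_1/2$. Integrating twice gives the claims.
\end{proof}

\begin{lemma}\label{lem:roy}
Let $Z_1$ and $Z_2$ be independent standard Gaussian matrices of sizes $n_1\times s$ and $n_2\times s$, where $s\le n_1\le n_2$. Put $\widehat L(v)=\log\{n_1\|Z_2v\|^2/(n_2\|Z_1v\|^2)\}$. For $\theta\in(0,1]$ and $L_0>0$, there is a constant $C=C(\theta,L_0)$ such that
\[
\PP\Big\{\sup_{v\ne0}|\widehat L(v)|>(1+\theta)y\Big\}\le e^{Cs-\I(y)}\qquad\text{for }0<y\le L_0 .
\]
\end{lemma}

\begin{proof}
Fix $v$. By \eqref{eq:lr} with $L=y$, the event $\widehat L(v)\ge y$ implies $\ell\ge e^{\I(y)}$. Similarly, with $L=-y$, the event $\widehat L(v)\le-y$ implies $\ell\ge e^{\I(-y)}$. Markov's inequality and Lemma~\ref{lem:info} give $\PP\{|\widehat L(v)|\ge y\}\le2e^{-\I(y)}$.

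Stack $Z_1$ and $Z_2$ into a matrix $Z$, and let $U=Z(Z^\top Z)^{-1/2}$, with upper block $U_1$. Replacing $Z$ by $U$ does not change the supremum. For a fixed unit vector $v$, the vector $Uv$ is uniform on the sphere, so the law of $\widehat L(v)$ does not change either. After this replacement, the matrix $A=U_1^\top U_1/q-I_s$ satisfies
\[
v^\top Av=\varphi(\widehat L(v)),\qquad\varphi(L)=\frac1{q+(1-q)e^L}-1,
\]
for all unit vectors $v$. The function $\varphi$ is decreasing, with $\varphi(0)=0$. Since $q\le1/2$, there is $c=c(L_0)\le1$ such that $c\le|\varphi'|\le1/c$ on $[-2L_0,2L_0]$.

Take a $\zeta$-net of the unit sphere with $\zeta=\theta c^2/4$ and at most $(3/\zeta)^s$ points. Suppose that $|\widehat L|\le y$ on the net. Then $\op A\le y/\{c(1-2\zeta)\}\le2y/c$. For every unit vector $v$, the value $v^\top Av$ is thus within $2\zeta\op A\le\theta cy$ of the interval $[\varphi(y),\varphi(-y)]$. This implies $|\widehat L(v)|\le(1+\theta)y$. A union bound over the net completes the proof.
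\end{proof}

\begin{lemma}\label{lem:pair}
Consider the balanced alternative with $t=n_1$, $n-t=n_2$ and $0<L\le L_0$, and write $\I=\I(L)$. Let $\hat x_i(v)$ be the mean of $(v^\top X_j)^2$ over the $i$-th segment. For $M>0$, let $G_{t,v}$ be the event that $|\hat x_i(v)-x_i|\le M/\sqrt{n_i}$ for $i=1,2$. Then $P_{t,v}(G_{t,v})\ge1-16/M^2$, and for some constant $C=C(L_0)$,
\[
\EE_Q\big(\ell_{t,v}\,\ell_{t,v'}\,\ind_{G_{t,v}\cap G_{t,v'}}\big)\le\exp\big(|\tau|\,\I+CM\sqrt{\I}\big).
\]
\end{lemma}

\begin{proof}
We have $e^{-L_0}\le x_1\le1\le x_2\le2$. The first claim follows from Chebyshev's inequality. By \eqref{eq:energy},
\[
E:=M\sum_i\sqrt{n_i}\,|1-1/x_i|\le4e^{L_0}M\sqrt\I .
\]
By \eqref{eq:lr}, $\log\ell_{t,v}\le\I+E/2$ on $G_{t,v}$. This settles the case $|\tau|=1$, since $\EE_Q\ell_{t,v'}=1$. Replacing $v'$ by $-v'$ if necessary, we may now assume that $0\le\tau<1$. It suffices to show that
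\begin{equation}\label{eq:goal}
Q(G_{t,v}\cap G_{t,v'})\le\exp\{-(2-\tau)\I+E\}.
\end{equation}

Under $Q$, the variable $\{(v^\top X_j)^2+(v'^\top X_j)^2\}/2$ has cumulant generating function
\[
\Lambda(\lambda)=-\tfrac12\log\{1-\lambda(1+\tau)\}-\tfrac12\log\{1-\lambda(1-\tau)\}.
\]
Let $\Lambda^*$ be its Legendre transform, so that $\Lambda^*(1)=(\Lambda^*)'(1)=0$. For $x>0$, let $\lambda$ solve $\Lambda'(\lambda)=x$. The two numbers $(1\pm\tau)/\{1-\lambda(1\pm\tau)\}$ have average $x$, so we can write them as $x(1\pm z)$ with $z\in[0,1)$. The mean of their squares is $\Lambda''(\lambda)$, and the difference of their reciprocals does not depend on $\lambda$. This gives
\[
(\Lambda^*)''(x)=\frac1{x^2(1+z^2)},\qquad\frac z{1-z^2}=\frac{x\tau}{1-\tau^2}.
\]
In particular, $|(\Lambda^*)'(x)|\le|1-1/x|$. Chernoff's bound, with tilt $(\Lambda^*)'(x_i)$ on the $i$-th segment, yields
\[
Q(G_{t,v}\cap G_{t,v'})\le\exp\Big\{-\sum_in_i\Lambda^*(x_i)+E\Big\}.
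\]
So \eqref{eq:goal} follows once we show that $\sum_in_iF(x_i)\ge0$, where $F=\Lambda^*-(2-\tau)D$.

Let $0<x\le2$. We claim that $z\le(1+\tau)/2$. Indeed, the increasing function $z/(1-z^2)$ takes at $(1+\tau)/2$ the value
\[
\frac{2(1+\tau)}{(1-\tau)(3+\tau)}\ge\frac{2\tau}{1-\tau^2},
\]
where the inequality is equivalent to $(1+\tau)^2\ge\tau(3+\tau)$. It follows that
\[
\frac{2z^2}{1-z^2}=\frac{2zx\tau}{1-\tau^2}\le\frac{x\tau}{1-\tau}.
\]
Applying the increasing map $y\mapsto y/(1+y)$, and then concavity in $x$, we obtain
\[
\frac{2z^2}{1+z^2}\le\frac{x\tau}{1-\tau+x\tau}\le\tau+\tau(1-\tau)(x-1).
\]
Therefore
\[
F''(x)=\frac1{2x^2}\Big(\tau-\frac{2z^2}{1+z^2}\Big)\ge\frac{\tau(1-\tau)(1-x)}{2x^2}\ge\frac{\tau(1-\tau)(1-x)}2 .
\]
As $F(1)=F'(1)=0$, this gives $F(x)\ge\tau(1-\tau)(1-x)^3/12$ on $(0,2]$. Finally, $n_1a=n_2b$ and $b\le a$, so that
\[
\sum_in_iF(x_i)\ge\frac{\tau(1-\tau)}{12}(n_1a^3-n_2b^3)=\frac{\tau(1-\tau)}{12}\,n_1a\,(a^2-b^2)\ge0 .\qedhere
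\]
\end{proof}

\end{document}
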